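\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{subsection}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\id{\operatorname{id}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Spec{\operatorname{Spec}}

\title{Local structure of monoid schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brion's local structure theorem for irreducible algebraic
monoids in characteristic zero to monoid schemes over an arbitrary base.
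If $M$ is flat and its unit group is schematically dense in every fibre,
then an explicit neighbourhood of any idempotent $e$ is a homogeneous
bundle whose fibre, the stabilizer $M_e$, is flat and affine over the
base. Without the density assumption, we give a necessary and sufficient
condition for such a bundle structure. Over an algebraically closed
field, we determine when the bundle is Zariski locally trivial. This is
the case for normal monoids, and the resulting product decomposition
extends to normal equivariant embeddings of all connected algebraic
groups. At arbitrary points, by contrast, every reduced equidimensional
singularity occurs on an irreducible commutative monoid.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A monoid scheme is a scheme $M$ with an associative multiplication
having an identity. Its invertible elements form an open subgroup scheme
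$G$, which acts on $M$ from both sides. The classical examples are the
linear algebraic monoids, whose theory is organized around their
idempotents (see \cite{Pu88, Re05}).

The geometry of $M$ near an idempotent $e$ was determined by Brion, for
an irreducible variety $M$ over an algebraically closed field of
characteristic zero. By \cite[Theorem 2.2.1]{Br08}, a neighbourhood of
$e$ is an induced variety with fibre
$M_e = \{ x \in M ~\vert~ xe = ex = e \}$. He deduced that $M$ is
induced over an abelian variety \cite[Theorem 3.2.1]{Br08}, extending
the normal case \cite{BR07}. He also pointed out that positive
characteristics can be handled by viewing stabilizers as schemes. The
global theorem was later established over perfect fields in
\cite{Br14a}, and partial local results for semigroups were obtained in
\cite{Br14b}. Over a general base, big cells are known in special
cases, such as Vinberg's monoids (see \cite[Section 2]{Na26}).

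We prove here the local structure theorem over an arbitrary base scheme
$S$. Say that $M$ is \emph{unit dense} if it is flat over $S$ and $G$ is
schematically dense in every fibre; this holds for every flat monoid
scheme with integral fibres. Our main result (Theorem \ref{thm:loc})
asserts that \emph{for any idempotent section $e$ of a unit dense monoid
scheme, the multiplication induces an isomorphism
$$
C_G^r(e) \times^{G_e} M_e \times^{G_e} G_e^{\ell} \; \cong \;
\{ x \in M ~\vert~ exe \text{ is a unit of } eMe \};
$$
moreover, $M_e$ is flat and affine over $S$, and the retraction
$M \to eMe$ is affine.} The centralizer $C_G^r(e)$ and the stabilizers
$G_e$, $G_e^{\ell}$ are defined as in \cite{Br08}. If we only assume
that $G$ is flat, then the existence of such a description near $e$ is
equivalent to the flatness of one explicit morphism at the identity
(Proposition \ref{prop:crit}). As an application, we obtain a version of
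the global theorem over any reduced quasi-compact base (Theorem
\ref{thm:glob}). There the inducing monoid has affine fibres, but it
need not be affine over the base.

The main difficulty is the affineness of $M_e$. It cannot be checked on
fibres, as is already seen with smooth group schemes
\cite[Chapter VII]{Ra70}. Over a field it comes from a one-parameter
subgroup with limit $e$, but our groups are neither smooth nor, a
priori, affine. We lift a single element of such a subgroup, and use its
generalized eigenspaces on the jets along $e$ to build a cone. We then
identify $M_e$ with that cone (Theorem \ref{thm:cone}).

Over an algebraically closed field, one would prefer a direct product to
a bundle, and one would like to have it at every point. We settle both
questions, in all characteristics. For an irreducible monoid, the above
bundle is Zariski locally trivial exactly when $G_e$ is smooth and
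connected, and this holds if $M$ is normal at $e$ (Theorem
\ref{thm:prod}). Then $M$ is locally the product of the four pieces
whose tangent spaces make up the Peirce decomposition of
\cite[Section 2.2]{Br14b}. No multiplication is in fact needed: near the
limit of a one-parameter subgroup, any normal equivariant embedding of a
connected algebraic group is the product of a smooth variety and a
monoid with zero (Theorem \ref{thm:emb}). For reductive groups, results
of this kind are in \cite{Ti03, AB04}. At arbitrary points the answer is
negative: up to a smooth factor, every reduced equidimensional
singularity appears on an irreducible commutative monoid (Theorem
\ref{thm:sing}). This is an instance of Murphy's law in the sense of
Vakil \cite{Va06}.

Section \ref{sec:stab} introduces the stabilizers and centralizers of an
idempotent, and studies their orbits over a field. Section \ref{sec:loc}
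contains the structure theorems over a base. Section \ref{sec:var} deals
with product decompositions and singularities.

\bigskip

\noindent
{\bf Notation and conventions.}
We work over a scheme $S$. Monoid schemes are separated and of finite
presentation over $S$. In Sections \ref{sec:stab} and \ref{sec:loc}, the
notation $x \in M$ refers to points with values in $S$-schemes. Fibres,
stabilizers and subschemes defined by equations are always
scheme-theoretic, so that they commute with base change.

A retract of a flat (resp.~reduced, smooth) scheme is flat
(resp.~reduced, smooth). We often use the \emph{fibre criterion}
\cite[IV, 11.3.10]{EGA}: a morphism of finitely presented $S$-schemes
with $S$-flat source is flat at every point where its restriction to the
fibre over $S$ is flat.

Let a group scheme $Q$ act on schemes $W$ and $B$, all three of finite
presentation, and let $p : W \to B$ be equivariant. Let $b \in B(S)$
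have stabilizer $K$, and put $F := p^{-1}(b)$. The orbit map $Q \to B$
of $b$ yields an isomorphism
\begin{equation}\label{eqn:ind}\tag{$*$}
Q \times F \longrightarrow Q \times_B W, \quad (q,x) \longmapsto (q,qx).
\end{equation}
If the orbit map is flat, then its image $\Omega$ is open, and
$Q \times F \to p^{-1}(\Omega)$ is a torsor under the flat group scheme
$K$. Thus $p^{-1}(\Omega)$ is the \emph{induced scheme} $Q \times^K F$,
where quotients are taken as fppf sheaves.

\section{Stabilizers and centralizers}
\label{sec:stab}

\subsection{The retraction associated with an idempotent}
\label{subsec:ret}

Let $M$ be a monoid scheme and $G = G(M)$ its group of units.

\begin{lemma}\label{lem:unit}
$G$ is an open subscheme of $M$, and is isomorphic to a closed subscheme
of $M \times M$. Any element having a left or right inverse is a unit.
\end{lemma}

\begin{proof}
An endomorphism of a finitely presented scheme which is a monomorphism
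is an automorphism \cite[IV, 17.9.6]{EGA}. If $xy = 1$, this applies to
the right multiplication by $x$, so that $x$ has a left inverse too.
This proves the last assertion.

The functor $G$ is represented by $\{ (x,y) ~\vert~ xy = yx = 1 \}$. The
first projection is a monomorphism of finite presentation, and it
suffices to show that it is formally \'etale. Let $x \in M(R)$ be
invertible modulo a nilpotent ideal of $R$. The left multiplication by
$x$ on $M_R$ is then a closed immersion, and hence an automorphism. So
$x$ is invertible.
\end{proof}

We fix an idempotent $e \in M(S)$. The closed subschemes
$Me := \{ x ~\vert~ xe = x \}$, $eM$ and $eMe$ are retracts of $M$, and
$eMe$ is a monoid scheme with identity $e$. Following \cite{Br08}, we
put
$$
M_e^{\ell} := \{ x ~\vert~ xe = e \}, \quad
M_e^r := \{ x ~\vert~ ex = e \}, \quad
M_e := M_e^{\ell} \cap M_e^r.
$$
These are closed submonoid schemes. Their unit groups $G_e^{\ell}$,
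$G_e^r$, $G_e$ are their intersections with $G$. We also put
$$
P := C_G^r(e) = \{ g \in G ~\vert~ eg = ege \}, \quad
Q := P \times G_e^{\ell},
$$
$$
X := Me \cap M_e^r, \quad H := G(eMe), \quad Y := eM \cap M_e^{\ell},
\quad B := X \times H \times Y.
$$
By Lemma \ref{lem:unit},
$$
M_0 := \{ m \in M ~\vert~ eme \in H \}
$$
is an open subscheme of $M$ containing $M_e$. Denoting by $h^{-1}$ the
inverse in $H$, we define
$$
\rho : M_0 \longrightarrow B, \quad
m \longmapsto (m h^{-1}, h, h^{-1} m), \quad \text{where } h := eme,
$$
and $\sigma : B \to M_0$, $(x,h,y) \mapsto xhy$. For varieties, these
maps appear in \cite[Lemmas 2.8 and 2.11]{Br14b}. Let
$o := (e,e,e) = \rho(1) = \rho(e)$.

\begin{lemma}\label{lem:ret}
{\rm (i)} $\sigma$ is a section of $\rho$ with image $M_0 \cap MeM$, and
$\rho^{-1}(o) = M_e$. The product identifies $X \times H$ with the open
subscheme $M_0 \cap Me$ of $Me$, and the first two components of $\rho$
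with $m \mapsto me$.

\smallskip

\noindent
{\rm (ii)} $P$ is a subgroup scheme of $G$, and $Q$ acts on $M_0$ via
$(p,q) \cdot m = pmq^{-1}$. Both $\rho$ and $\sigma$ are equivariant for
the action
$$
(p,q) \cdot (x,h,y) = (p x (ep)^{-1}, \, (ep) h, \, y q^{-1})
$$
on $B$. The stabilizer of $o$ is $G_e \times G_e$.

\smallskip

\noindent
{\rm (iii)} $P = G \cap \rho^{-1}(X \times H \times \{ e \})$ and
$G_e^{\ell} = G \cap \rho^{-1}(\{ (e,e) \} \times Y)$.
\end{lemma}

\begin{proof}
(i) If $m = xhy$, then $eme = h$, $me = xh$ and $em = hy$. Thus
$\rho \sigma = \id$. If $m = aeb$ lies in $M_0$, then $h = (eae)(ebe)$,
and both factors lie in $H$ by Lemma \ref{lem:unit}. So
$$
\sigma \rho(m) = m h^{-1} m = aeb (ebe)^{-1} (eae)^{-1} aeb = m.
$$
The other assertions follow from the equalities $me = (mh^{-1})h$ and
$em = h(h^{-1}m)$, valid for all $m \in M_0$.

(ii) For $p, p' \in P$ we have $epp' = (ep)(ep') \in eMe$, so that $P$
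is a submonoid. Also $(ep)(ep^{-1}e) = e$, and hence $h := ep$ lies in
$H$. From $hp^{-1} = e$ we get $ep^{-1} = h^{-1}$, so that
$p^{-1} \in P$. Finally, $m' := pmq^{-1}$ satisfies
$$
em'e = (ep)(eme), \quad m'e = p(me), \quad em' = (ep)(em)q^{-1}.
$$
This gives the remaining assertions.

(iii) By (ii), $P$ and $G_e^{\ell}$ are contained in $M_0$. For
$g \in G \cap M_0$ and $h = ege$, the condition $h^{-1}g = e$ means that
$eg = ege$. The second equality follows from (i).
\end{proof}

We denote by
$$
\omega : Q \longrightarrow B
$$
the orbit map of $o$. Up to the inversion of $G_e^{\ell}$, it is the
product of the maps $P \to X \times H$ and $G_e^{\ell} \to Y$ induced by
$\rho$. By (iii), \emph{both are base changes of the restriction of
$\rho$ to $G \cap M_0$.}

\subsection{Orbits over a field}

In this subsection, $S$ is the spectrum of an algebraically closed field
$k$. Here and below, $\bA^1$ is a monoid under multiplication. We first
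recall a known fact.

\begin{lemma}\label{lem:ops}
If $e$ lies in the closure of $G$, then there is a homomorphism of
monoids $\lambda : \bA^1 \to M_e$ such that $\lambda(0) = e$.
\end{lemma}

\begin{proof}
We may replace $M$ with the reduced closure of $G$. By
\cite[Theorem 2.14]{Br14b}, $e$ then lies in the closure of a maximal
torus of $G$. This closure is an affine toric variety by \cite{Ri07}.
Hence $e$ is the limit of a one-parameter subgroup $\lambda$, as in
\cite[Lemma 1.1.1]{Br08}. The extension of $\lambda$ to $\bA^1$ is a
homomorphism, so that $\lambda(t) e = e = e \lambda(t)$.
\end{proof}

\begin{lemma}\label{lem:orb}
Assume that $G$ is schematically dense in $M$.

\smallskip

\noindent
{\rm (i)} The map $G \to Me$, $g \mapsto ge$ is flat, and $G_e^{\ell}$
is schematically dense in $M_e^{\ell}$.

\smallskip

\noindent
{\rm (ii)} $\rho$ is flat at $1$, and $G_e$ is schematically dense in
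$M_e$.

\smallskip

\noindent
{\rm (iii)} $\omega$ is surjective.
\end{lemma}

\begin{proof}
(i) This map is schematically dominant, as $M \to Me$ is a retraction.
It is the composite of the flat map $G \to G/G_e^{\ell}$ and an
immersion \cite[III, \S 3, 5.2]{DG70}. That immersion is schematically
dominant, and hence open. By (\ref{eqn:ind}), the product map
$G \times M_e^{\ell} \to M$ is flat. So the preimage
$G \times G_e^{\ell}$ of $G$ is schematically dense in
$G \times M_e^{\ell}$, which gives the second assertion.

(ii) Apply (i), with left and right exchanged, to the monoid
$M_e^{\ell}$. As $e M_e^{\ell} = Y$, we find that $G_e^{\ell} \to Y$,
$g \mapsto eg$ is flat, and that $G_e$ is schematically dense in $M_e$.
Now view $\rho : G \cap M_0 \to B$ as a morphism over $X \times H$. Its
source is flat over $X \times H$ by (i), and its fibre over $(e,e)$ is
the flat map $G_e^{\ell} \to Y$. So the fibre criterion applies.

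(iii) Let $z$ be a $k$-point of $Me$ such that $e \in Mz$. Then $e$ lies
in the closure of $Gz$. As $Ge$ is open in $Me$, it follows that
$z \in Ge$. Since $ye = e$ for all $y \in Y$, the same argument in
$M_e^{\ell}$ shows that $Y = eG_e^{\ell}$.

Next, let $(x,h)$ be a $k$-point of $X \times H$. Then $h^{-1}xh = e$,
so that $xh = ge$ for some $g \in G(k)$. Thus $g \in M_0$ and
$\rho(g) = (x,h,eq)$ for some $q \in G_e^{\ell}(k)$. By Lemma
\ref{lem:ret}, $\rho(gq^{-1}) = (x,h,e)$ and $gq^{-1} \in P$. Hence
$P \to X \times H$ is surjective as well.
\end{proof}

\section{The local structure of monoid schemes}
\label{sec:loc}

\subsection{A flatness criterion}

We return to an arbitrary base $S$, and keep the notation of Subsection
\ref{subsec:ret}.

\begin{proposition}\label{prop:crit}
If $G$ is flat over $S$, then the following conditions are equivalent:

\smallskip

\noindent
{\rm (i)} For every $s \in S$, the morphism $\rho_s$ is flat at $1$.

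\smallskip

\noindent
{\rm (ii)} $\omega$ is flat.

\smallskip

\noindent
{\rm (iii)} $G_e$ is flat over $S$, and the multiplication induces an
isomorphism from $P \times^{G_e} M_e \times^{G_e} G_e^{\ell}$ onto an
open subscheme of $M$.

\smallskip

\noindent
This open subscheme is then $\rho^{-1}(\omega(Q))$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) By equivariance, applied over an algebraic closure
of the residue field, $\rho_s$ is flat at all points of $P_s$ and of
$(G_e^{\ell})_s$. By the fibre criterion, $\rho$ is flat at these
points. So its base changes $P \to X \times H$ and $G_e^{\ell} \to Y$
are flat, and so is $\omega$.

(ii)$\Rightarrow$(iii) The stabilizer $G_e \times G_e$ is flat, and
hence so is $G_e$. Applying (\ref{eqn:ind}) to $\rho$, we obtain
$\rho^{-1}(\omega(Q)) \cong Q \times^{G_e \times G_e} M_e$. This is the
assertion, up to the inversion of $G_e^{\ell}$.

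(iii)$\Rightarrow$(ii) The action map $Q \times M_e \to M_0$ is flat,
being a torsor under $G_e \times G_e$ over an open subscheme. The closed
subscheme $\sigma(B)$ is stable under $Q$ and meets $M_e$ exactly along
the section $e$. So its preimage is $Q \times \{ e \}$, and $\omega$ is
a base change of this flat map.

(ii)$\Rightarrow$(i) The base change of $\rho$ by the flat map $\omega$
is the projection $Q \times M_e \to Q$, which is flat on the open
subscheme $Q \times G_e$.
\end{proof}

\subsection{Monoids with zero}

If the monoid $\bA^1$ acts on a separated scheme $W$, then
$w \mapsto 0 \cdot w$ is an invariant retraction onto the closed
subscheme $W^0 := \{ w ~\vert~ 0 \cdot w = w \}$. The next lemma is a
form of Drinfeld's theorem on attractors \cite[Theorem 1.4.2]{Dr13}; see
\cite{Ric19} for relative versions. We prove it in the generality that
we need.

\begin{lemma}\label{lem:att}
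Let $W$, $W'$ be separated schemes of finite type over a noetherian
ring, equipped with actions of $\bA^1$.

\smallskip

\noindent
{\rm (i)} Let $\varphi : W \to W'$ be equivariant, \'etale at all points
of $W^0$, and such that $W^0 \to W'^0$ is an isomorphism. Then $\varphi$
is an isomorphism.

\smallskip

\noindent
{\rm (ii)} The retraction $W \to W^0$ is affine.
\end{lemma}

\begin{proof}
(i) The only $\bG_m$-stable open subscheme of $W$ containing $W^0$ is
$W$. We apply this remark successively to the \'etale locus of
$\varphi$, to its image in $W'$, and to the diagonal in
$W \times_{W'} W$. It shows that $\varphi$ is a surjective \'etale
monomorphism.

(ii) We may assume that $W^0$ is affine. Let $I$ be its ideal sheaf. The
subschemes $W_d$ with ideal $I^d$ are affine and stable under $\bA^1$.
So the rings $\cO(W_d)$ are compatibly graded, with part of positive
degree $I/I^d$. It follows that $I^d/I^{d+1}$ lives in degrees $\geq d$.
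Thus the part $A_i$ of degree $i$ of $\cO(W_d)$ is independent of
$d > i$. The graded ring $A := \bigoplus_{i \geq 0} A_i$ satisfies
$A/A_+^d = \cO(W_d)$ for all $d$, as one sees in each degree $i$ by
computing in $\cO(W_{d'})$ for $d' > \max(i,d)$. In particular,
$A_+/A_+^2$ is a finite $A_0$-module, so that $A$ is finitely generated.

The action maps $\Spec(\bZ[t]/(t^d)) \times_{\bZ} W$ to $W_d$ for all
$d$. This defines a homomorphism $A \to \cO(W)[[t]]$,
$f \mapsto f(t \cdot w)$. If $f \in A_i$, then
$f(st \cdot w) = s^i f(t \cdot w)$. Hence
$f(t \cdot w) = t^i \tilde{f}(w)$, where $\tilde{f} \in \cO(W)$ is
homogeneous of degree $i$ and restricts to $f$ on each $W_d$. The
assignment $f \mapsto \tilde{f}$ yields an equivariant morphism
$W \to \Spec(A)$, which identifies $W_d$ with $\Spec(A/A_+^d)$ for all
$d$. It is therefore \'etale along $W^0$, and (i) applies.
\end{proof}

We now come to the key step. The grading constructed in its proof is in
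the spirit of the Poincar\'e--Dulac normal form.

\begin{theorem}\label{thm:cone}
Let $S$ be noetherian, and let $N$ be a flat monoid scheme with a zero
section $0$. Assume that $0$ lies in the closure of the unit group in
every geometric fibre. Then $N$ is affine over $S$. Moreover, for every
$s \in S$, there exist a flat local homomorphism of noetherian local
rings $\cO_{S,s} \to R$ and a homomorphism of monoids
$\lambda : \bA^1_R \to N_R$ such that $\lambda(0) = 0$.
\end{theorem}

\begin{proof}
Affineness descends under faithfully flat extensions of rings, and
spreads from $\cO_{S,s}$ to a neighbourhood of $s$
\cite[IV, 2.7.1 and 8.10.5]{EGA}. By \cite[$0_{\rm III}$, 10.3.1]{EGA},
we may thus assume that $S = \Spec(R)$, where $R$ is a complete
noetherian local ring whose residue field $k$ is algebraically closed
and contains a unit $c$ of infinite order. We may also enlarge $R$,
without changing $k$, so as to lift a given $k$-point of a flat
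$R$-scheme of finite type: just replace $R$ with the completed local
ring at that point.

\smallskip

\noindent
\emph{Construction of a flat cone.}
Choose $\lambda_0 : \bA^1_k \to N_k$ as in Lemma \ref{lem:ops}, and let
it act by left multiplication. By Lemma \ref{lem:att}, $N_k$ is the
spectrum of a graded algebra $\bar{A} = \bigoplus_{i \geq 0} \bar{A}_i$
with $\bar{A}_0 = k$. After enlarging $R$, we may lift $\lambda_0(c)$ to
a unit $g \in N(R)$.

Let $I$ be the ideal of the zero section, and $F_d := \cO_N/I^d$. This
is a finite $R$-algebra, on which the left multiplication by $g$ induces
an automorphism $\gamma$. On $F_d \otimes k = \bar{A}/\bar{A}_+^d$, this
automorphism acts by $c^i$ in degree $i$.

Since $R$ is complete, any finite $R$-module with an endomorphism splits
functorially into summands indexed by the eigenvalues of the reduction
over $k$, and the projectors are polynomials in that endomorphism. As
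the $c^i$ are pairwise distinct, we obtain compatible decompositions
$$
F_d = \bigoplus_{i \geq 0} F_{d,i},
$$
which lift the gradings of the algebras $\bar{A}/\bar{A}_+^d$. They are
gradings of algebras, because $\gamma \otimes \gamma$ acts on
$F_{d,i} \otimes F_{d,j} \otimes k$ by $c^{i+j}$. The splitting
$F_d = R \oplus I/I^d$ is stable under $\gamma$, so that $F_{d,0} = R$
and $I/I^d$ is the part of positive degree. As in the proof of Lemma
\ref{lem:att}, it follows that $A_i := F_{d,i}$ is independent of
$d > i$, and that $A := \bigoplus_i A_i$ is a finitely generated
$R$-algebra. By construction, $A \otimes k = \bar{A}$.

Each $A_i$ is a direct summand of $\varprojlim F_d$. The latter is the
$I$-adic completion of a local ring of $N$, and hence is flat over $R$.
So $C := \Spec(A)$ is flat over $R$, with closed fibre $N_k$.

\smallskip

\noindent
\emph{An action of $N$ on $C$.}
Let $R'$ be an $R$-algebra and $x \in N(R')$. The right multiplication
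by $x$ fixes the zero section, and hence induces an endomorphism of each
algebra $F_d \otimes R'$. This endomorphism commutes with $\gamma$, and
therefore with the projectors. We thus obtain a right action of $N$ on
$C$ which preserves the grading. The element $0$ sends $C$ to its
vertex. On the closed fibre, this action is the right multiplication of
$N_k$.

\smallskip

\noindent
\emph{Identification of $N$ with $C$.}
Since $C$ is flat, we may enlarge $R$ again and lift
$1 \in N(k) = C(k)$ to some $y \in C(R)$. Consider the morphism
$$
\varphi : N \longrightarrow C, \quad x \longmapsto y \cdot x.
$$
It is the identity on the closed fibre, and hence is \'etale at all
points of that fibre by the fibre criterion. As $R$ is local, $\varphi$
is \'etale along the whole zero section.

Let $u$ be any geometric point of $S$, and choose
$\lambda_u : \bA^1 \to N_u$ as in Lemma \ref{lem:ops}. Through
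$\lambda_u$ and the \emph{right} actions of $N_u$, the monoid $\bA^1$
acts on $N_u$ and on $C_u$, and $\varphi_u$ is equivariant. Moreover,
$N_u^0$ is the point $0$, and $C_u^0$ is the vertex. By Lemma
\ref{lem:att}(i), $\varphi_u$ is an isomorphism. Since $N$ is flat,
$\varphi$ is an isomorphism \cite[IV, 17.9.5]{EGA}. In particular, $N$
is affine.

The grading of $A$ now gives an action of $\bA^1$ on $N$ which commutes
with right multiplications. Hence $t \cdot x = \lambda(t) x$, where
$\lambda(t) := t \cdot 1$, and $\lambda$ is the required homomorphism.
\end{proof}

\subsection{Local structure for the two-sided action}

We can now prove our main result.

\begin{theorem}\label{thm:loc}
Let $S$ be an arbitrary scheme, $M$ a unit dense monoid scheme over $S$,
and $e \in M(S)$ an idempotent.

\smallskip

\noindent
{\rm (i)} The group schemes $C_G^r(e)$, $G_e^{\ell}$ and $G_e$ are flat
over $S$, and the multiplication induces an isomorphism
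$$
C_G^r(e) \times^{G_e} M_e \times^{G_e} G_e^{\ell} \longrightarrow
M_0 = \{ m \in M ~\vert~ eme \in G(eMe) \}.
$$
It is equivariant under $Q$, and identifies $\rho$ with the projection
to $Q/(G_e \times G_e) \cong B$.

\smallskip

\noindent
{\rm (ii)} $M_e$ is unit dense (in particular, flat) and affine over
$S$, with geometrically connected fibres.

\smallskip

\noindent
{\rm (iii)} The retractions of $M$ onto $Me$, $eM$ and $eMe$ are affine
morphisms. In particular, $M_0$ is affine over $G(eMe)$, and
$M_e^{\ell}$, $M_e^r$ and their unit groups are affine over $S$.
\end{theorem}

\begin{proof}
The assertions are local on $S$ and stable under base change. Schematic
density in the fibres is a constructible condition, so that we may
assume $S$ noetherian by \cite[IV, \S 8, \S 9.8 and 11.2.6]{EGA}.

(i) By Lemma \ref{lem:orb}, applied to the geometric fibres, and
Proposition \ref{prop:crit}, $\omega$ is flat and surjective. This gives
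the isomorphism and the flatness of $G_e$. Moreover, $Q \times M_e$ is
flat over $M_0$, and hence over $S$. So are its retracts $P$,
$G_e^{\ell}$ and $M_e$.

(ii) By Lemma \ref{lem:orb}(ii), $M_e$ is unit dense. As $e$ is its
zero, Theorem \ref{thm:cone} shows that it is affine. Every point $x$ of
a geometric fibre is joined to $e$ by the curve $t \mapsto \lambda(t)x$,
with $\lambda$ as in Lemma \ref{lem:ops}.

(iii) By Theorem \ref{thm:cone} and descent, we may assume that there is
a homomorphism $\lambda : \bA^1 \to M_e$ with $\lambda(0) = e$. Apply
Lemma \ref{lem:att}(ii) to the actions of $\bA^1$ on $M$ given by
$x\lambda(t)$, by $\lambda(t)x$ and by $\lambda(t) x \lambda(t)$. The
last assertions follow by base change and Lemma \ref{lem:unit}.
\end{proof}

\begin{remarks}
(i) For irreducible varieties in characteristic zero, we recover
\cite[Theorem 2.2.1]{Br08}. Indeed, $G_e$ is then smooth, so that $M_e$
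is reduced by (ii). In particular, the neighbourhood used there is all
of our $M_0$, contrary to the last sentence of
\cite[Remarks 2.13]{Br14b}.

\smallskip

\noindent
(ii) Topological density of $G$ is not sufficient. Over a field, let $M$
be the subscheme $tx = x^2 = 0$ of $\bA^2$, with product
$(t,x)(t',x') = (tt', x + tx')$. It is irreducible, with unit group
$\bG_m$. For $e = (0,0)$, the scheme $B$ is a non-reduced point, so that
$\rho$ is not flat at $1$.

\smallskip

\noindent
(iii) Schematic density in the total space is not sufficient either.
Over a discrete valuation ring with uniformizer $\pi$, let
$M \subset \bG_m \times \bA^2$ be defined by $\pi z = t(a-1)$, with
product
$$
(a,t,z)(a',t',z') = (aa', \, tt', \, a't'z + tz').
$$
Then $M$ is flat and integral. For $e = (1,0,0)$, the group $G_e$ is
given by $a = 1$, $\pi z = 0$, $t \neq 0$, and is not flat.
\end{remarks}

\subsection{Global structure}

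Over an algebraically closed field, minimal idempotents exist, and $e$
is minimal if and only if $eMe$ is a group
\cite[Proposition 4]{Br14a}. In that case $M_0 = M$. So Theorem
\ref{thm:loc} yields:

\begin{corollary}\label{cor:min}
If $M$ is unit dense and $e$ is minimal in every geometric fibre, then
$$
M \cong C_G^r(e) \times^{G_e} M_e \times^{G_e} G_e^{\ell},
$$
and $M$ is affine over the flat group scheme $eMe$. In particular, $M$
is affine (resp.~quasi-projective) over $S$ if and only if so is $eMe$.
\end{corollary}

Such a section need not exist, even locally on $S$. Yet the charts $M_0$
cover $M$ after flat base changes, and this suffices to describe $M$ as
an induced scheme over an abelian scheme.

\begin{theorem}\label{thm:glob}
Let $S$ be reduced and quasi-compact, and $M$ unit dense. Let
$\alpha : G \to \cA$ be a faithfully flat homomorphism to an abelian
scheme, with affine kernel. Then $n\alpha$ extends to a homomorphism
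$\beta : M \to \cA$ for some $n \geq 1$. The monoid scheme
$N := \beta^{-1}(0)$ is unit dense with affine fibres, its unit group is
$K := \ker(n\alpha)$, and
$$
M \cong G \times^K N.
$$
If the fibres of $M$ at the generic points of $S$ are geometrically
integral and geometrically normal, then one may take $n = 1$.
\end{theorem}

\begin{proof}
By \cite[IV, 11.10.10]{EGA}, $G$ remains schematically dense in $M$
after any base change. So an extension of $n\alpha$ is unique, and is a
homomorphism. To construct it, we may therefore assume $S$ affine, and
then replace $\cO(S)$ with a suitable finitely generated subring.

For a given $n$, let $\Gamma \subset M \times \cA$ be the schematic
closure of the graph of $n\alpha$. Then $n\alpha$ extends if and only if
$\Gamma \to M$ is an isomorphism. The formation of $\Gamma$ commutes
with flat base change.

Over an algebraically closed field, a minimal idempotent $e$ yields a
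morphism $M \to Me = Ge \cong G/G_e^{\ell}$. Since $G_e^{\ell}$ is
affine, its image in $\cA$ is finite, and so some multiple of $\alpha$
extends. If $M$ is a normal irreducible variety, then $\alpha$ itself
extends by \cite[Theorem 4.1]{BR07}. We may thus choose $n$ such that
$n\alpha$ extends over each generic point $\eta$ of $S$, with $n = 1$
under the last assumption of the theorem.

Let $s$ be a closed point of $S$; its residue field is finite. A minimal
idempotent of the geometric fibre at $s$ defines a closed point of $M$.
Let $(R,\fm)$ be the completed local ring of $M$ at that point; it is
flat over $S$. Each monoid $M(R/\fm^j)$ is finite. So if $x \in M(R)$ is
the tautological point, then the powers $x^{i!}$ converge to an
idempotent $e \in M(R)$ having the same reduction as $x$. The
corresponding open subscheme $M_0 \subset M_R$ contains the closed
fibre.

Over the points $\eta$, the equality $ge = e$ implies that
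$n\alpha(g) = 0$. Since $G_e^{\ell}$ is flat over the reduced scheme
$S$, it follows that $n\alpha$ vanishes on $G_e^{\ell}$. By Lemma
\ref{lem:orb}(i) and the fibre criterion, $G_R \to M_R e$ is a
$G_e^{\ell}$-torsor over an open subscheme $G_R e$. Hence $n\alpha$
extends to
$$
M_1 := \{ m \in M_R ~\vert~ me \in G_R e \} \supset G_R \cup M_0.
$$
So $\Gamma \to M$ becomes an isomorphism after the flat base change
$M_1 \to M$, whose image contains $M_s$. Every closed point of $M$ lies
in such a fibre. Thus $\Gamma \to M$ is an isomorphism, and $\beta$
exists.

Now (\ref{eqn:ind}) gives $M \cong G \times^K N$, and shows that
$G \times N \to M$ is flat. Hence $N$ is flat over $S$, and $K$ is
schematically dense in its fibres. The irreducible components of a
geometric fibre of $N$ are translates of an irreducible monoid with
affine unit group. They are affine by \cite{Ri07}, and hence so is that
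fibre.
\end{proof}

\begin{remark}
One cannot require $N$ to be affine over $S$. Over a discrete valuation
ring, the complement in $\bA^1$ of the origin of the closed fibre is a
non-affine unit dense monoid scheme with unit group $\bG_m$.
\end{remark}

\section{The local structure of irreducible monoids}
\label{sec:var}

From now on, we work over an algebraically closed field $k$ of any
characteristic, and points are $k$-points. We denote by $G$ a smooth
connected algebraic group, possibly non-affine. An \emph{embedding} of
$G$ is an irreducible variety with an action of $G \times G$, containing
$G$ as an open orbit. An \emph{irreducible monoid} is an integral monoid
scheme; it is an embedding of its unit group. Conversely, any affine
embedding of an affine group $G$ is a monoid with unit group $G$
\cite[Proposition 1]{Ri98}.

\subsection{Product decompositions}

We need two lemmas on stabilizers. Both remain true when left and right
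are exchanged.

\begin{lemma}\label{lem:nor}
Let $W$ be an irreducible $G$-variety containing $G$ as an open orbit,
$K \subset G$ a closed subgroup scheme, and $p : W \to G/K$ an
equivariant extension of the quotient map, with fibre $F$ at the base
point. Assume that $K$ fixes a point $e \in F$ at which $W$ is normal.
Then $K$ is smooth and connected. Moreover, $F$ is an irreducible
variety, normal at $e$, in which $K$ is open.
\end{lemma}

\begin{proof}
Let $K'$ be the reduced neutral component of $K$. The map
$G/K' \to G/K$ is finite. So the closure of the graph of $G \to G/K'$ in
$W \times_{G/K} G/K'$ is finite and birational over $W$. Hence
$G \to G/K'$ extends equivariantly to the normal locus of $W$. As $K$
fixes $e$, it is contained in a conjugate of $K'$. That conjugate is
integral and has the same dimension as $K$, so that it equals $K$.

The $K$-torsor $G \times F \to W$ is now smooth, and the preimage of $G$
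is $G \times K$. This implies the assertions on $F$.
\end{proof}

\begin{lemma}\label{lem:sec}
Let $W$ be an embedding of $G$, let $\Gamma \subset G$ be a smooth
closed subgroup, and let $\lambda : \bG_m \to \Gamma$ have a limit
$e \in W$ at $0$. If $K := \{ g \in \Gamma ~\vert~ ge = e \}$ is smooth,
connected and affine, then the torsor $\Gamma \to \Gamma/K$ is Zariski
locally trivial.
\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $\lambda$ in $\Gamma$. In the largest
smooth connected affine subgroup of $\Gamma$, let $U^{\pm}$ be the group
of those $u$ such that $\lambda(t)^{\pm 1} u \lambda(t)^{\mp 1}$ tends
to $1$ as $t \to 0$. The groups $U^{\pm}$ are smooth, connected and
unipotent, and
$$
\Lie(\Gamma) = \Lie(U^-) \oplus \Lie(L) \oplus \Lie(U^+)
$$
(see \cite[Proposition 2.1.8]{CGP15}). The image of $\lambda$ lies in
$K$. For $u \in U^-$, the limit of the equality
$u\lambda(t) = \lambda(t) (\lambda(t)^{-1} u \lambda(t))$ is $ue = e$;
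thus $U^- \subset K$. Likewise $le = el$ for all $l \in L$, so that
$L \cap K$ is normal in $L$.

Choose a maximal torus $T$ of $K$ containing the image of $\lambda$, and
let $Z \subset L$ be its centralizer in $\Gamma$. Since
$T \subset L \cap K$, it acts trivially on $\Lie(L)/\Lie(L \cap K)$. It
follows that
$$
\Lie(\Gamma) = \Lie(K) + \Lie(Z) + \Lie(U^+).
$$
So the orbit of the base point under the smooth group $U^+ \rtimes Z$ is
open in $\Gamma/K$. The stabilizer is $(U^+ \cap K) \rtimes (Z \cap K)$:
if $uz \in K$, then $z \in K$, as is seen by conjugating by $\lambda(t)$
and letting $t \to 0$. Here $U^+ \cap K$ is smooth and connected by
[loc.~cit.], and $Z \cap K$ is a Cartan subgroup of $K$. So the
stabilizer is smooth, connected, affine and solvable, and its torsors
are Zariski locally trivial \cite{Se58}. Thus $\Gamma \to \Gamma/K$ has
a section over a non-empty open subset, and we conclude by translation.
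\end{proof}

\begin{theorem}\label{thm:prod}
Let $e$ be an idempotent of an irreducible monoid $M$, and consider the
bundle $\rho : M_0 \to X \times G(eMe) \times Y$ with fibre $M_e$.

\smallskip

\noindent
{\rm (i)} $X$ and $Y$ are affine spaces.

\smallskip

\noindent
{\rm (ii)} $\rho$ is locally trivial for the \'etale (resp.~Zariski)
topology if and only if $G_e$ is smooth (resp.~smooth and connected).

\smallskip

\noindent
{\rm (iii)} If $M$ is normal at $e$, then $G_e$ is smooth and connected,
and $M_e$ is normal. Hence an open neighbourhood of $e$ in $M$ is
isomorphic to $V \times M_e$, where $V$ is open in
$X \times G(eMe) \times Y$.
\end{theorem}

\begin{proof}
Choose $\lambda$ as in Lemma \ref{lem:ops}.

(i) The scheme $B$ is reduced, as a retract of $M_0$, and homogeneous
under $Q$. So it is smooth, and so is $X$. The action
$t \cdot x = \lambda(t) x$ of $\bA^1$ on $X$ satisfies
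$X^0 = \{ e \}$. By Lemma \ref{lem:att}, $X$ is the spectrum of a
positively graded algebra. Being smooth at its vertex, $X$ is an affine
space. The same holds for $Y$.

(ii) If $G_e$ is smooth, then $\omega$ is smooth and surjective. It has
sections locally for the \'etale topology, and these trivialize $\rho$
by (\ref{eqn:ind}). Moreover, $P$ and $G_e^{\ell}$ are smooth. If $G_e$
is also connected, then Lemma \ref{lem:sec} applies to the left action
of $P$ and to the right action of $G_e^{\ell}$, the stabilizer of $e$
being $G_e$ in both cases. So $\omega$ has sections locally for the
Zariski topology.

Conversely, if $\rho$ is trivial over an \'etale (resp.~open)
neighbourhood of $o$, then $M_e$ is reduced (resp.~integral). So is its
open subscheme $G_e$.

(iii) Apply Lemma \ref{lem:nor} to the map $m \mapsto me$ from
$\{ m ~\vert~ me \in Ge \}$ to $Ge \cong G/G_e^{\ell}$. We find that
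$M_e^{\ell}$ is an irreducible monoid, normal at $e$. The same argument
for the right action in $M_e^{\ell}$ shows that $G_e$ is smooth and
connected, and that $M_e$ is normal at $e$. The normal locus of $M_e$ is
open and stable under $\lambda(\bG_m)$, so that it equals $M_e$.
\end{proof}

Both kinds of local triviality can fail. For the toric monoid
$z^n = xy^n$ and $e = (1,0,0)$, considered in
\cite[Remarks 2.7]{Br14b}, we have $G_e \cong \bG_m \times \mu_n$.

\subsection{Equivariant embeddings}

We now show that monoids with zero are local models for embeddings which
carry no multiplication.

\begin{theorem}\label{thm:emb}
Let $W$ be a normal embedding of $G$, and $e \in W$ the limit at $0$ of
a one-parameter subgroup $\lambda$ of $G$. Then the group
$G_e := \{ g \in G ~\vert~ ge = e = eg \}$ is smooth, connected and
affine. An open neighbourhood of $e$ in $W$ is isomorphic to
$V \times N$, where $V$ is a smooth variety and $N \subset W$ is a
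normal affine monoid with unit group $G_e$ and zero $e$.
\end{theorem}

\begin{proof}
Let $\bG_m$ act on $W$ via $t \cdot w = w \lambda(t)$. By Sumihiro's
theorem \cite{Su74}, $e$ has a $\bG_m$-stable affine open neighbourhood
$W_0$. For all $g$ in a dense open subset of $G$, we have $ge \in W_0$.
Then $g \in W_0$, and $t \cdot g$ has a limit in $W_0$. So $\cO(W_0)$
has no negative weights, and the action extends to an action of $\bA^1$
on $W_0$. By left translation, it extends to the open subvariety
$W_1 := G W_0$.

The retraction $r : W_1 \to W_1^0$ is equivariant for the left action of
$G$, and $r(g) = ge$. Thus the orbit $Ge$ is dense, and hence open, in
the variety $W_1^0$. Let $K$ be the left stabilizer of $e$, and
$F := r^{-1}(e)$. Then $r^{-1}(Ge) \cong G \times^K F$, and $F$ is
affine by Lemma \ref{lem:att}. By Lemma \ref{lem:nor}, $K$ is smooth,
connected and open in the irreducible variety $F$, which is normal at
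$e$. The group $K$ is quasi-affine, and hence affine. By Lemma
\ref{lem:sec}, a neighbourhood of $e$ in $W$ is the product of $F$ with
an open subset of $G/K$.

Next, $F$ is an affine open subvariety of the closure $\overline{K}$ of
$K$ in $W$. So $\overline{K} \setminus F$ has pure codimension one. Its
irreducible components are therefore components of
$\overline{K} \setminus K$, and are stable under the connected group
$K \times K$. It follows that $F$ is an affine embedding of $K$, and
hence a monoid with unit group $K$. The limit $e$ of $\lambda$ is an
idempotent of $F$, whose two-sided stabilizer in $K$ is $G_e$. We
conclude by applying Theorem \ref{thm:prod} to $F$, with $N := F_e$.
\end{proof}

\subsection{Singularities at arbitrary points}

When $G$ is reductive, every orbit of $G \times G$ in an irreducible
monoid contains an idempotent, so that the above results apply at all
points. For general groups, the singularities at the other points are
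subject to no restriction, beyond those which hold on every irreducible
variety.

\begin{theorem}\label{thm:sing}
Let $Z$ be a reduced equidimensional scheme of finite type over $k$, and
$z$ a point of $Z$. Then there exist an irreducible commutative affine
monoid $M$ with zero, having unit group $\bG_m \times \bG_a^n$ for some
$n$, and a point $\mu \in M$ such that
$$
\widehat{\cO}_{M,\mu} \cong \widehat{\cO}_{Z,z}[[u_1, \ldots, u_r]]
$$
for some $r$. If $Z$ is normal at $z$, then $M$ may be chosen normal.
\end{theorem}

\begin{proof}
We first realize the singularity on a modification of an affine space
along a hyperplane. We may assume that $Z \subset \bA^m$ has ideal
$I \subset k[x_1, \ldots, x_m]$ and codimension $c$, and that $z = 0$.
Choose $f_1, \ldots, f_c \in I$ which generate $I$ at the generic points
of $Z$. Let $J$ be the ideal of $c \times c$ minors of their Jacobian
matrix. As $Z$ is generically smooth, prime avoidance yields $h \in J$
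which vanishes on no component of $Z$ and satisfies
$hI \subset (f_1, \ldots, f_c)$.

Introduce new variables $t$, $w$, $y = (y_0, \ldots, y_c)$, and put
$$
\xi := (w, x_1, \ldots, x_m), \quad f_0 := wh - t, \quad
f := (f_0, \ldots, f_c),
$$
$$
D := k[t, \xi, f_0/t^4, \ldots, f_c/t^4] \subset k[t^{\pm 1}, \xi].
$$
Then $D$ is the quotient of $k[t,\xi,y]/(f - t^4 y)$ by its $t$-power
torsion. We claim that its completion at $t = \xi = y = 0$ is
\begin{equation}\label{eqn:comp}
\widehat{D} \cong \widehat{\cO}_{Z,z}[[w,y]].
\end{equation}

We use the change of variables underlying Tougeron's implicit function
theorem \cite{To68}. The ideal of maximal minors of
$\partial f/\partial \xi$ contains $hJ$, and hence $h^2$. By Cramer's
rule, there is a matrix $E$ over $k[\xi]$ such that
$(\partial f/\partial \xi) E = (wh)^2 \id$. Taylor's formula gives
$$
f(t, \xi + t^2 E y) = f + t^2 (wh)^2 y + t^4 q,
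$$
where the entries of $q$ lie in the ideal $(y)^2$ of $k[t,\xi,y]$. The
substitution
$$
t \longmapsto t, \quad \xi \longmapsto \xi + t^2 E y, \quad
y \longmapsto y + q
$$
is tangent to the identity, and hence is an automorphism of
$k[[t,\xi,y]]$. As $(wh)^2 = t^2 + (2t + f_0) f_0$, it sends $f - t^4 y$
to
$$
f + t^2 (2t + f_0) f_0 \, y.
$$
By Nakayama's lemma, the entries of this vector generate the ideal
$(f)$. Therefore
$$
k[[t,\xi,y]]/(f - t^4 y) \cong
\bigl( k[[x]]/(f_1, \ldots, f_c) \bigr) [[w,y]],
$$
where $t$ corresponds to $wh$. On the right-hand side, the $wh$-power
torsion is the ideal generated by $I$, in view of our choice of $h$.
Since the formation of torsion commutes with completion, this proves
(\ref{eqn:comp}).

We now make a group act. Consider variables $T$, $U$, $V$ and
$\Xi = (\Xi_0, \ldots, \Xi_m)$, where $T$ has degree $1$, $U$ has degree
$5$, and the others have degree $4$. Identify $k[T^{\pm 1}, U, V, \Xi]$
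with the coordinate ring of $G := \bG_m \times \bG_a^{m+3}$, with
multiplicative coordinate $T$ and additive coordinates $U/T^5$, $V/T^4$,
$\Xi_j/T^4$. (The polynomial ring in these variables defines one of the
monoids of \cite{ABZ20}.) Put
$$
s := U/V, \quad t := T/s, \quad \xi := \Xi/V.
$$
Then $t$ and $\xi$ have degree $0$, and
$k[T, \Xi, U^{\pm 1}, V^{\pm 1}] = k[t, \xi, s^{\pm 1}, V^{\pm 1}]$. For
a large integer $a$, the elements $\Phi_i := (UV)^a f_i(t,\xi)$ are
homogeneous polynomials of degree $9a$ in $T,U,V,\Xi$. Let
$$
A := k[T, U, V, \Xi, \, \Phi_0/T^4, \ldots, \Phi_c/T^4], \quad
M := \Spec(A).
$$
The subalgebra $A \subset k[G]$ is graded, that is, stable under
$\bG_m$. A translation by an element of $\bG_a^{m+3}$ fixes $T$ and adds
multiples of $T^4$ to $U$, $V$, $\Xi_j$. So it adds a polynomial to each
$\Phi_i/T^4$, and preserves $A$. Since $A[1/T] = k[G]$, the variety $M$
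is an affine embedding of $G$, and hence a commutative monoid with unit
group $G$. The generators of $A$ have positive degrees, and the vertex
of $M$ is its zero. Finally,
$$
A[1/UV] = D[s^{\pm 1}, V^{\pm 1}],
$$
so that (\ref{eqn:comp}) provides the required point $\mu$.

If $Z$ is normal at $z$, then so is $M$ at $\mu$. We may then replace
$M$ with its normalization, which is again a positively graded affine
embedding of $G$.
\end{proof}

For example, taking for $Z$ a normal cone over an abelian surface, we
obtain a normal commutative monoid which is not Cohen--Macaulay.

\end{document}
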